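\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{Short Proofs of Degree Lower Bounds for Boolean Functions over
\texorpdfstring{$\Z_m$}{Zm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modulo-$m$ degree $\deg_m(f)$ of a Boolean function $f$ is the degree of its
multilinear polynomial over $\Z_m$. Sun, Sun, Wang, Wu, Xia and Zheng (ICALP 2020)
proved that $\deg_{p^k}(f)\ge(p-1)k$ if $f$ depends on sufficiently many variables.
They also proved that $\deg_m(f)\ge n/(2+\frac1{p-1}+\frac1{q-1})$ if $f$ is a
non-constant symmetric function of $n$ variables and $m$ has distinct prime factors
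$p$ and $q$.

We derive both results from one short lemma on finite differences. The argument
also gives more. For symmetric functions, the first bound holds once
$n\ge2(p-1)k-2$, and the second improves to $n/(2+\frac1{q-1})$.
\end{abstract}

\section{Introduction}

Every Boolean function $f:\{0,1\}^n\to\{0,1\}$ agrees with exactly one multilinear
polynomial over $\Z$. Reducing its coefficients modulo $m\ge2$ leaves a polynomial
whose degree is the \emph{modulo-$m$ degree} $\deg_m(f)$. Polynomials modulo a prime
underlie the circuit lower bounds of Razborov and Smolensky~\cite{Raz,Smo}, and
composite moduli have been studied since the work of Barrington, Beigel and
Rudich~\cite{BBR}.

A single prime can make the degree collapse: parity has degree $n$ over $\Z$ and
degree $1$ modulo $2$. Gopalan, Lovett and Shpilka~\cite{GLS} showed that a function
depending on $n$ variables can have degree $o(\log n)$ modulo at most one fixed
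prime. For non-constant symmetric functions and fixed primes $p\ne q$, Lee et
al.~\cite{LLTY} obtained $\deg_p(f)\deg_q(f)=\Omega(n)$, and Li and Sun~\cite{LS}
obtained $p\deg_p(f)+q\deg_q(f)>n$. Over $\Z$, the degree of such a function is
$n-o(n)$ by von zur Gathen and Roche~\cite{GR}; see Sun and Wang~\cite{SW} for a
recent improvement of the error term.

The closest earlier work is that of Sun et al.~\cite{SSW}, who proved the two bounds
quoted in the abstract. For prime powers, they start from Wilson's theorems on
periodic functions~\cite{Wil} and compute the kernel of a matrix of Mahler
coefficients. For two primes, they use a tensor decomposition of a second such
matrix, the invertibility of certain binomial minors, a case analysis on the
period, and the Fine--Wilf theorem~\cite{FW}. We know of no other proofs of these
bounds. The proofs below need none of these steps.

\paragraph{Our Results.}
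We reprove the four theorems of~\cite{SSW}, with the same numbering. All references
to that paper are to its arXiv version. We begin with prime powers.

\begin{theorem}\label{thm:sym}
Let $p$ be a prime, $k\ge1$, and $f:\{0,1\}^n\to\{0,1\}$ a non-trivial symmetric
function. If $n\ge2(p-1)k-2$, then
\[\deg_{p^k}(f)\ge(p-1)k.\]
If $k=1$ or $p^k=9$, it is enough that $n\ge(p-1)k$. The bound is attained for every
$n\ge(p-1)k$.
\end{theorem}

The threshold on $n$ in~\cite{SSW} is $O(p^2k^2)$. Theorem~\ref{thm:sym} contains
every case of the statement there except three small ones, in which that statement
fails; see the remark in Section~\ref{sec:sym}.

The proof rests on one observation. A symmetric $f$ is given modulo $p^k$ by an
integer-valued polynomial $G$ of degree $d=\deg_{p^k}(f)$ in the Hamming weight. If
$n\ge2d$, then $G(G-1)$ vanishes modulo $p^k$ at so many consecutive integers that it
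does so at all of them. Thus $G$ is Boolean modulo $p^k$ on the whole of $\Z$, and we
may take differences with any step without leaving the domain. Along a suitable
arithmetic progression, $G$ is a non-constant Boolean sequence of period $p$, and one
congruence finishes the proof. Over the reals, counting the roots of $G(G-1)$ is the
familiar proof that the degree exceeds $n/2$ (see~\cite{GR,SW}). Modulo $p^k$ the
same count gives no contradiction, but it gives this extension.

Symmetry can be dropped when $n$ is large. For this step we keep the Ramsey argument
of~\cite{SSW}, which has a precursor in Alon and Beigel~\cite{AB}.

\begin{theorem}\label{thm:all}
Let $p$ be a prime and $k\ge1$. If $n$ is large enough in terms of $p$ and $k$, then
every non-degenerate $f:\{0,1\}^n\to\{0,1\}$ satisfies
\[\deg_{p^k}(f)\ge(p-1)k,\]
and the bound is attained.
\end{theorem}

The lemma behind Theorem~\ref{thm:sym} also bounds the period of $f$. This settles
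the case of two primes in a few more lines.

\begin{theorem}\label{thm:pq}
Let $m$ be divisible by distinct primes $p$ and $q$. Every non-trivial symmetric
$f:\{0,1\}^n\to\{0,1\}$ satisfies
\[\deg_m(f)>\frac{n}{2+\frac1{q-1}}.\]
\end{theorem}

The denominator in~\cite{SSW} has the additional term $\frac1{p-1}$. For $m=6$, the
bound rises from $n/3.5$ to $n/2.5$. For completeness, we also reprove that the
constant cannot exceed $1/2$.

\begin{theorem}\label{thm:upper}
For every square-free $m\ge2$ there are non-trivial symmetric functions
$f:\{0,1\}^n\to\{0,1\}$, with $n$ arbitrarily large, such that
$\deg_m(f)\le n/2+o_m(n)$.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:pre} collects the facts on finite differences that we use.
Section~\ref{sec:pk} contains the main lemma and the proofs of
Theorems~\ref{thm:sym} and~\ref{thm:all}. Theorems~\ref{thm:pq} and~\ref{thm:upper}
are proved in Section~\ref{sec:pq}, and Section~\ref{sec:con} lists what remains open.

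\section{Preliminaries}\label{sec:pre}

\subsection{Boolean Functions}

A Boolean function is \emph{non-trivial} if it is not constant, and
\emph{non-degenerate} if it depends on every variable. It is \emph{symmetric} if
$f(x)=F(|x|)$ for some $F:\{0,\dots,n\}\to\{0,1\}$, where $|x|$ is the Hamming
weight. A variable is \emph{sensitive} at $x$ if flipping it changes $f(x)$. Fixing or
negating variables cannot increase $\deg_m$. Also, $\deg_{m'}(f)\le\deg_m(f)$ whenever
$m'$ divides $m$.

\subsection{Mahler Expansion and Periodicity}

Let $E$ be the shift operator, $(EG)(t)=G(t+1)$, and let $\Delta=E-1$. For any
$Q\ge1$, the operator $E^Q-1$ lowers the degree of a polynomial and sends constants
to zero.

If $f$ is symmetric, all monomials of degree $j$ in its polynomial over $\Z$ share
one coefficient $c_j$. Hence $F(t)=\sum_{j\le n}c_j\binom tj$ for $0\le t\le n$, and
$c_j=\Delta^jF(0)$. With $d=\deg_m(f)$, we call
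\[G(t)=\sum_{j=0}^{d}c_j\binom tj\]
the \emph{Mahler polynomial} of $f$ modulo $m$. It has degree at most $d$, takes
integer values on $\Z$, and satisfies $G(t)\equiv F(t)\pmod m$ for $0\le t\le n$.
We need two standard facts.

\begin{fact}\label{fac:newton}
If an integer-valued polynomial $P$ of degree at most $D$ is divisible by $m$ at
$0,1,\dots,D$, then it is divisible by $m$ at every integer.
\end{fact}

\begin{proof}
We have $P(t)=\sum_{j\le D}\Delta^jP(0)\binom tj$, and $\Delta^jP(0)$ is an integer
combination of $P(0),\dots,P(j)$.
\end{proof}

\begin{fact}\label{fac:frob}
If $L$ is a power of the prime $p$, then $\Delta^L\equiv E^L-1\pmod p$. In
particular, an integer-valued polynomial of degree less than $L$ is $L$-periodic
modulo $p$.
\end{fact}

\begin{proof}
Raising to the $p$-th power is additive in $\Z_p[E]$.
\end{proof}

\subsection{Differences of Periodic Sequences modulo \texorpdfstring{$p^k$}{p\^{}k}}

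The next lemma is a special case of the known refinements of Fleck's congruence
(see~\cite{SunWan}), the congruence on which Wilson's results~\cite{Wil} are built.
It has a direct proof.

\begin{lemma}\label{lem:fleck}
Let $p$ be a prime, let $k,Q\ge1$, and let $H:\Z\to\Z$ be $pQ$-periodic. For every
$a\in\Z$,
\[(E^Q-1)^{(p-1)k}H(a)\equiv(-p)^{k-1}\sum_{j=0}^{p-1}H(a+jQ)\pmod{p^k}.\]
\end{lemma}

\begin{proof}
In $\Z[T]$ put $U=(T-1)^{p-1}$ and $N=1+T+\dots+T^{p-1}$. Since
$(T-1)^p\equiv T^p-1\pmod p$, we can write $U=N+ph$ with $h\in\Z[T]$. Setting $T=1$
gives $h(1)=-1$. Now let $T$ act as $E^Q$ on $pQ$-periodic sequences. Then
$(T-1)N=0$, so $UN=0$ and $hN=-N$. Therefore $U^2=phU$, and
\[U^k=(ph)^{k-1}(N+ph)=(-p)^{k-1}N+p^kh^k.\qedhere\]
\end{proof}

\section{Lower Bound modulo a Prime Power}\label{sec:pk}

All three lower bounds come from the following lemma.

\begin{lemma}[Main lemma]\label{lem:main}
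Let $p$ be a prime, $k\ge1$, and $f:\{0,1\}^n\to\{0,1\}$ a non-trivial symmetric
function. Put $d=\deg_{p^k}(f)$ and assume that $n\ge2d$. Then
\begin{enumerate}
\item[(i)] $d\ge(p-1)k$;
\item[(ii)] $F$ is $L$-periodic for some power $L$ of $p$ with
$L\le\bigl(1+\frac1{p-1}\bigr)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the Mahler polynomial of $f$ modulo $p^k$. The polynomial $G(G-1)$ has
degree at most $2d\le n$ and is divisible by $p^k$ at $0,\dots,n$. By
Fact~\ref{fac:newton}, it is divisible by $p^k$ at every integer. As $G(t)$ and
$G(t)-1$ are coprime, there is a sequence $H:\Z\to\{0,1\}$ with
$G\equiv H\pmod{p^k}$. This sequence extends $F$.

Since $H$ is determined by $G$ modulo $p$, some power of $p$ is a period of $H$, by
Fact~\ref{fac:frob}. Let $L$ be the least such power. As $H$ is not constant, $L=pQ$
for a power $Q\ge1$ of $p$ that is not a period. Choose $a$ with $H(a+Q)\ne H(a)$.
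Then
\[w=\sum_{j=0}^{p-1}H(a+jQ)\]
lies strictly between $0$ and $p$. Lemma~\ref{lem:fleck} gives
\[(E^Q-1)^{(p-1)k}G(a)\equiv(-p)^{k-1}w\not\equiv0\pmod{p^k},\]
so $d\ge(p-1)k$. Fact~\ref{fac:frob} and the case $k=1$ of Lemma~\ref{lem:fleck} give
\[\Delta^{(p-1)Q}G(a)\equiv(E^Q-1)^{p-1}H(a)\equiv w\not\equiv0\pmod p,\]
so $d\ge(p-1)Q=(1-\frac1p)L$.
\end{proof}

The use of a sum of $p$ Boolean values that cannot vanish modulo $p$ goes back
to~\cite{GR}, and it also appears in~\cite{SSW}. The extension $H$ is what makes this
sum available at every step $Q$, even when $pQ>n$.

For the rest of this section, write $K=(p-1)k$.

\subsection{Symmetric Functions -- Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Suppose that $d=\deg_{p^k}(f)\le K-1$. If $n\ge2K-2$, then $n\ge2d$, contradicting
Lemma~\ref{lem:main}(i).

For the two special cases, assume only that $n\ge K$. Since $d<K$, we have
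$\Delta^KF(a)\equiv0\pmod{p^k}$ for $0\le a\le n-K$. If $k=1$, this says that $p$
divides $F(a)+\dots+F(a+p-1)$. If $p^k=9$, it says that
\[F(a)+6F(a+2)+F(a+4)\equiv4F(a+1)+4F(a+3)\pmod9,\]
where the left side lies in $\{0,1,2,6,7,8\}$ and the right side in $\{0,4,8\}$. In
both cases $F(a)=\dots=F(a+K)$ for all these $a$, so $f$ is constant, a
contradiction.

For tightness, let $n\ge K$, let $H$ be the indicator of $p\Z$, and let
$f(x)=H(|x|)$. By Lemma~\ref{lem:fleck} with $Q=1$, the sequence $\Delta^KH$ is
congruent to the constant $(-p)^{k-1}$ modulo $p^k$. Hence $p^k$ divides $c_j$ for
$j>K$ but does not divide $c_K$, and $\deg_{p^k}(f)=K$.
\end{proof}

\begin{remark*}
Theorem~1 of~\cite{SSW} assumes $n\ge n_0:=(k-1)\varphi(p^\mu)+p^\mu-1$, where
$\mu=\lceil\log_p(K-1)\rceil$ and $\varphi$ is Euler's function. We compare this with
our hypothesis.
\begin{itemize}
\item If $(k-1)(p-1)>p$, then $n_0\ge2p^\mu\ge2K-2$.
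\item If $k=2$ and $p\ge5$, then $n_0=2p^2-p-1\ge2K-2$.
\item If $k=1$ and $p\ge5$, or if $p^k=9$, then $n_0=K$.
\item The remaining moduli are $2,3,4,8$. Here Theorem~\ref{thm:sym} covers all
$n\ge1,2,2,4$, respectively. For $p^k=2$, the number $n_0$ is undefined. For
$p^k=3,4,8$ we have $n_0=0,1,3$, which leaves $(p^k,n)=(3,1),(4,1),(8,3)$. The bound
is false in these three cases: $x_1$ has degree $1$, and the not-all-equal function
on three bits has degree $2$.
\end{itemize}
\end{remark*}

\subsection{Non-degenerate Functions -- Proof of Theorem~\ref{thm:all}}

We use Ramsey's theorem~\cite{Ram} in the following form, obtained by applying it to
subsets of sizes $1,\dots,r$ in turn. For every $r$ there is an $R(r)$ such that, for
any $2$-colouring of the subsets of a set with at least $R(r)$ elements, there is an
$r$-element subset within which the colour of a set depends only on its size.
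Where~\cite{SSW} invokes Simon's theorem on sensitivity, we count influences in the
manner of Nisan and Szegedy~\cite{NS}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $n\ge2^KR(2K)$, and suppose that $\deg_{p^k}(f)<K$. Each variable $x_i$ occurs in
the polynomial of $f$ modulo $p^k$. Choose an inclusion-maximal monomial that
contains it. This monomial keeps its coefficient however the variables outside it
are fixed, so each resulting subcube contains an input at which $x_i$ is sensitive.
Hence $x_i$ is sensitive at a fraction at least $2^{-K}$ of all inputs.

By averaging, some input has at least $R(2K)$ sensitive variables. After negating
variables, we may assume that this input is $0$. Colour each set of its sensitive
variables by the value of $f$ at the indicator vector of the set. Ramsey's theorem
gives $2K$ of these variables on which $f$ is symmetric when all others are fixed to
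$0$. This restriction is non-trivial, since its variables are sensitive at $0$. By
Theorem~\ref{thm:sym}, its degree modulo $p^k$ is at least $K$, a contradiction.

The tight example of Theorem~\ref{thm:sym} is symmetric and non-trivial, hence
non-degenerate.
\end{proof}

\section{Symmetric Functions modulo Two Primes}\label{sec:pq}

\subsection{Proof of Theorem~\ref{thm:pq}}

As in~\cite{LLTY,LS,SSW}, we play two coprime periods against each other. We use the
period at one prime and the degree at the other, so that Fact~\ref{fac:newton} takes
the place of the Fine--Wilf theorem.

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Put $d=\deg_m(f)\ge1$. We may assume that $n\ge2d$, since otherwise there is nothing
to prove. As $\deg_q(f)\le d$, Lemma~\ref{lem:main}(ii) for the modulus $q$ shows
that $F$ is $L$-periodic for a power $L$ of $q$ with $L\le(1+\frac1{q-1})d$.

Let $G$ be the Mahler polynomial of $f$ modulo $p$. Then $G(t+L)-G(t)$ has degree at
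most $d-1$ and is divisible by $p$ for $0\le t\le n-L$. Suppose that $n\ge L+d$. By
Fact~\ref{fac:newton}, $G$ is then $L$-periodic modulo $p$ on all of $\Z$. By
Fact~\ref{fac:frob}, it also has a power of $p$ as a period modulo $p$. These periods
are coprime, so $G$ is constant modulo $p$ and $f$ is trivial, a contradiction.
Therefore
\[n<L+d\le\Bigl(2+\frac1{q-1}\Bigr)d.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We use the example of~\cite{SSW}, the indicator of the middle layer. The choice of
$n$ there relies on Kronecker's theorem, and so on the linear independence over
$\mathbb Q$ of certain ratios of logarithms, which we could not verify. Dirichlet's
theorem needs no such hypothesis: for any reals $\alpha_1,\dots,\alpha_s$ and any
$\delta>0$, there are arbitrarily large integers $\ell$ such that every
$\ell\alpha_i$ is within $\delta$ of an integer.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
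Write $m=p_1\cdots p_s$ and fix $\varepsilon>0$. Taking $\alpha_i=1/\ln p_i$ and
$\delta=\varepsilon/\ln m$, we find arbitrarily large $\ell$ for which each $p_i$ has
a power $L_i$ in $[e^{\ell-\varepsilon},e^{\ell+\varepsilon}]$. Let $b=\min_iL_i-1$
and $n=2b$, and let $f(x)=1$ exactly when $|x|=b$.

Since $L_i>b$, the function $F$ is the restriction to $\{0,\dots,n\}$ of the indicator
of $b+L_i\Z$. By Fact~\ref{fac:frob}, $p_i$ divides $c_j=\Delta^jF(0)$ for all
$j\ge L_i$. Hence $\deg_m(f)<\max_iL_i\le e^{2\varepsilon}(n/2+1)$. Now let
$\varepsilon\to0$.
\end{proof}

\section{Conclusion}\label{sec:con}

A symmetric Boolean function whose degree modulo a prime power is at most $n/2$
extends to a Boolean sequence on $\Z$ of the same degree. After this extension, the
lower bounds of~\cite{SSW} for symmetric functions follow from one congruence for
periodic sequences.

Two questions from~\cite{SSW} are not settled here. The first is whether the
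constant in Theorem~\ref{thm:pq} can be raised to $1/2$; what remains is the term
$\frac1{q-1}$, where $q$ may be taken to be the largest prime factor of $m$. The
second is whether Theorem~\ref{thm:all} holds for $n\ge\exp(\mathrm{poly}(p,k))$. Our
threshold, like the original one, comes from Ramsey's theorem and is of tower type.

\end{document}
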